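\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Structural Theorem\\ for Sets With Few Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mansfield and Passant proved that a finite set $P\subset\R^2$ spanning at most $M|P|^2$ congruence classes of triangles has either many rich parallel lines or a very rich circle. We give a short proof from first principles. It shows that $P$ has one of two forms.
\begin{itemize}
\item All of $P$ is covered by $O_M(|P|^{1-\sigma})$ parallel lines, where $\sigma=\sigma(M)>0$.
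\item Apart from at most one point, $P$ is covered by $O_M(1)$ concentric circles.
\end{itemize}
The original proof rests on the Guth--Katz theorem, an energy bound in the affine group, the Balog--Szemer\'edi--Gowers theorem and a Freiman-type theorem. We use none of these.
\end{abstract}

\section{Introduction}

In 1946 Erd\H{o}s \cite{E46} asked how few distances $n$ points in the plane can determine. A square grid has about $n/\sqrt{\log n}$ of them, and Guth and Katz \cite{GK} proved that every set has $\Omega(n/\log n)$. Erd\H{o}s \cite{E86} also asked what the extremal sets look like. One of the most modest forms of his problem is the following.

\begin{question}[Erd\H{o}s]
Is there a $\sigma>0$ such that every set of $n$ points with $O(n/\sqrt{\log n})$ distinct distances has $\Omega(n^\sigma)$ points on a line?
\end{question}

Much more can be said when distances are replaced by triangles. As in \cite{MP}, the congruence classes of triangles in $P$, degenerate ones included, are recorded by
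\[
T(P)=\{(|p-q|,|q-r|,|p-r|):p,q,r\in P\}.
\]
Rudnev \cite{R} deduced from the Guth--Katz theorem that $|T(P)|=\Omega(|P|^2)$. Square grids, arithmetic progressions and regular polygons all attain this order of magnitude.

\begin{definition}
Let $M\ge1$. A finite non-empty set $P\subset\R^2$ has \emph{$M$-few triangles} if $|T(P)|\le M|P|^2$.
\end{definition}

Mansfield and Passant \cite{MP} showed that every such set resembles these examples.

\begin{theorem}[Mansfield--Passant]\label{thm:main}
For every $M\ge1$ there are $c>0$ and $0<\sigma\le1$, depending only on $M$, such that every set $P$ with $M$-few triangles satisfies at least one of the following.
\begin{itemize}
\item There is a family of parallel lines, each containing at least $c|P|^\sigma$ points of $P$, which covers at least half of $P$.
\item Some circle contains at least $c|P|$ points of $P$.
\end{itemize}
\end{theorem}

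In \cite{MP} the lines are asked to cover a positive proportion of $P$; one half costs us nothing extra. The proof there, which is the only one we know of, has four substantial inputs. The Guth--Katz theorem supplies many rigid motions that overlap $P$ heavily with itself. The energy bound of Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}, a consequence of Rudnev's point--plane theorem, puts many of these motions in one coset. The lines then come from the Balog--Szemer\'edi--Gowers theorem \cite{BS,Go} and the Green--Ruzsa theorem \cite{GR}, following Mudgal \cite{Mu}. Our purpose is to remove all four inputs. We assume nothing beyond the Cauchy--Schwarz and H\"older inequalities.

We first fix some notation. Identify $\R^2$ with $\C$, and let $G$ be the group of \emph{motions} $x\mapsto ux+t$ with $|u|=1$. We call $u$ the \emph{linear part} of the motion. Given two ordered pairs of points at the same non-zero distance, exactly one motion takes the first pair to the second. For a finite set $Q\subset\C$ put
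\[
r_Q(g)=|Q\cap gQ|=|Q\cap g^{-1}Q|,\qquad S_{\ge k}(Q)=\{g\in G:r_Q(g)\ge k\}.
\]
The motions in $S_{\ge k}(Q)$ are called \emph{$k$-rich}, and for $k\geq2$ there are finitely many. For $S\subset G$ we write $S^j$ for the set of products of $j$ elements of $S$, and $SQ=\{gq:g\in S,\ q\in Q\}$. For $A\subset\C$ we write $jA$ for the $j$-fold sumset $A+\dots+A$. Implied constants depend only on their subscripts.

With $n=|P|$, the argument runs in four steps.
\begin{enumerate}
\item[\textbf{Step 1}] (Many rich motions) There is a set $S$ of $\Omega_M(n)$ motions, each $\Omega_M(n)$-rich. A count of nearest neighbours takes the place of the Guth--Katz theorem.
\item[\textbf{Step 2}] (Slow expansion) We have $|S^jP|=O_{M,j}(n)$. Here we use the triangle hypothesis a second time, which is why we need neither group energy nor Balog--Szemer\'edi--Gowers.
\item[\textbf{Step 3}] (A centre or many translations) Either $S$ fixes a point, or $S^{14}$ contains $\Omega(|S|)$ translations.
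\item[\textbf{Step 4}] (The shape of $P$) A fixed point gives circles at once. Many translations give lines, by a pigeonhole argument on the map $x\mapsto2x$ that replaces the Freiman-type theorem.
\end{enumerate}

These steps describe the whole of $P$, and so prove more than Theorem \ref{thm:main}.

\begin{theorem}\label{thm:cover}
For every $M\ge1$ there is a $\sigma\in(0,1/2]$, with $\sigma=\Omega(1/\log 2M)$, such that every $n$-point set $P$ with $M$-few triangles satisfies at least one of the following.
\begin{enumerate}
\item $P$ is covered by $O_M(n^{1-\sigma})$ parallel lines, and $|P+P|=O_M(n)$.
\item For some point $z$, the set $P\setminus\{z\}$ is covered by $O_M(1)$ circles centred at $z$.
\end{enumerate}
\end{theorem}

Step 1 also gives an elementary proof of Rudnev's bound. On the other hand, Step 2 needs the triangle hypothesis, so we do not recover the variant in \cite{MP} that assumes only the existence of many rich motions.

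Several of the ideas have a history. Counting congruent figures through motions is the method of Elekes and Sharir \cite{ES}, applied to triangles in \cite{R}, and Proposition \ref{prop:many} is essentially the first step of \cite{MP}. Lemma \ref{lem:discs} is taken from Solymosi's work on complex sums and products \cite{So}, and our use of it in Step 3 adapts his argument. The closest predecessor of Lemma \ref{lem:rich} is the bound $O(N^4/k^3)$ of Solymosi and Tardos \cite{ST} for $k$-rich complex affine maps of an $N$-point set, which also rests on pairs of nearby points. We gain over it by applying Erd\H{o}s's unit distance argument \cite{E46} to such pairs only. The split into translations and maps with a common fixed point goes back to Elekes \cite{El}, and was developed by Murphy \cite{Mur}. The covering argument in Step 4, and the polynomial growth it implies, are Ruzsa's \cite{Ru}. The conclusion of Lemma \ref{lem:lines} is a form of Mudgal's lemma \cite{Mu}. Our proof of it is in the spirit of the pigeonhole argument of Croot, Ruzsa and Schoen \cite{CRS} and of Bukh's use of binary expansions \cite{Bu}. To our knowledge the proofs of Lemma \ref{lem:rich}, Proposition \ref{prop:growth} and Lemma \ref{lem:lines} are new.

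\section{Few Triangles Force Many Rich Motions}

This section carries out Step 1. It depends on one estimate, whose proof we postpone to Section \ref{sec:richproof}.

\begin{lemma}\label{lem:rich}
For every set $Q$ of $N$ points and every real $k\ge2$,
\[
|S_{\ge k}(Q)|=O(N^{7/2}k^{-5/2}).
\]
\end{lemma}

This is weaker than the Guth--Katz bound $O(N^3k^{-2})$. All that matters for us is that the exponent $5/2$ is less than $3$. Indeed, summing $(2k)^3|S_{\ge k}(Q)|$ over the powers of two $k\in[2,t]$ gives an absolute constant $C\ge1$ such that
\begin{equation}\label{eq:tail}
\sum_{g:\ 2\le r_Q(g)\le t}r_Q(g)^3\le C|Q|^{7/2}t^{1/2}\qquad\text{for all }t>0.
\end{equation}
Taking $t=|Q|$, we obtain
\begin{equation}\label{eq:energy}
\sum_{g\in S_{\ge2}(Q)}r_Q(g)^3\le C|Q|^4.
\end{equation}

From now until Section \ref{sec:final}, $P$ is an $n$-point set with $M$-few triangles, and
\[
\eps=(16CM)^{-2},\qquad n\ge2/\eps,\qquad S=S_{\ge\eps n}(P).
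\]
The set $S$ is finite, contains the identity, and is closed under inverses.

\begin{proposition}\label{prop:many}
We have $|S|\ge n/(16M)$.
\end{proposition}

\subsection{Counting Triangles With Motions}

Let $Q\subseteq R$ be finite sets. Let $\mathcal T$ be a set of triples $(a,b,y)\in Q\times Q\times R$ with $a\ne b$, each congruent to a triple of points of $P$. Each element of $T(P)$ corresponds to at most two $G$-orbits of triples, one the mirror image of the other. By Cauchy--Schwarz, at least $|\mathcal T|^2/(2|T(P)|)$ ordered pairs of triples in $\mathcal T$ lie in a common orbit. Such a pair has the form $(a,b,y),(ga,gb,gy)$, where $a\ne b$ lie in $Q\cap g^{-1}Q$ and $y$ lies in $R\cap g^{-1}R$. Therefore
\begin{equation}\label{eq:CS}
|\mathcal T|^2\le2|T(P)|\sum_{g\in S_{\ge2}(Q)}r_Q(g)^2\,r_R(g).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Apply \eqref{eq:CS} with $Q=R=P$ to all $n^2(n-1)\ge n^3/2$ triples with $a\ne b$. This gives
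\begin{equation}\label{eq:lower}
\sum_{g\in S_{\ge2}(P)}r_P(g)^3\ge\frac{n^6}{8|T(P)|}\ge\frac{n^4}{8M}.
\end{equation}
By \eqref{eq:tail}, the motions outside $S$ contribute at most $C\eps^{1/2}n^4=n^4/(16M)$. Each motion in $S$ contributes at most $n^3$, and the result follows.
\end{proof}

The first inequality in \eqref{eq:lower} holds for every set of $n\ge2$ points. With \eqref{eq:energy} it gives Rudnev's bound $|T(P)|\ge n^2/(8C)$.

\subsection{Proof of Lemma \ref{lem:rich}}\label{sec:richproof}

Write $D(p,q)$ for the closed disc with centre $p$ and radius $|p-q|$.

\begin{lemma}\label{lem:discs}
Let $A\subset\C$ be finite with $|A|\ge2$. For each $a\in A$ choose a point $a^*\in A\setminus\{a\}$ nearest to $a$. Then no point lies in more than seven of the discs $D(a,a^*)$.
\end{lemma}

\begin{proof}
Suppose that $x\in D(a,a^*)\cap D(b,b^*)$, with $a,b,x$ distinct. Then $|a-b|\ge|a-a^*|\ge|a-x|$, and likewise $|a-b|\ge|b-x|$. So $ab$ is a longest side of the triangle $axb$, and the angle at $x$ is at least $\pi/3$. Hence $x$ lies in at most six of the discs not centred at $x$.
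\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rich}]
Put $L=28N/k$. Call an ordered pair $(p,q)$ of distinct points of $Q$ \emph{short} if $|D(p,q)\cap Q|\le L$. For a fixed $p$, the second points of all the short pairs $(p,q)$ lie in the largest of the corresponding discs. So there are at most $NL$ short pairs.

\emph{Few short pairs have a given length $d$.} For $q\in Q$, let $m(q)$ be the number of $p$ such that $(p,q)$ is short and of length $d$. These points $p$ lie on the circle of radius $d$ about $q$. Cut this circle into six equal arcs. By Cauchy--Schwarz, at least $m(q)^2/6$ ordered pairs $(p,p')$ of these points, with $p=p'$ allowed, lie on a common arc and so satisfy $|p-p'|\le d$.

Now count the resulting triples $(p,p',q)$ with $p$ fixed. Both $p'$ and $q$ lie in the disc of radius $d$ about $p$, which contains at most $L$ points of $Q$ if there is any such triple. So at most $L$ triples have $p'=p$. At most $2L$ have $p'\ne p$, since $q$ then lies on two distinct given circles. Hence $\sum_qm(q)^2\le18NL$, and by Cauchy--Schwarz at most $N\sqrt{18L}$ short pairs have length $d$.

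It follows that there are at most $\sqrt{18}\,N^2L^{3/2}$ ways to choose a short pair and then a short pair of the same length. Each choice determines one motion, namely the one taking the first pair to the second.

\emph{Each $k$-rich motion $g$ arises from at least $k/2$ choices.} Apply Lemma \ref{lem:discs} to $A=Q\cap g^{-1}Q$, which has at least $k$ points. We get
\[
\sum_{a\in A}\Big(|D(a,a^*)\cap Q|+|D(a,a^*)\cap g^{-1}Q|\Big)\le14N.
\]
At most $14N/L=k/2$ summands exceed $L$. For each of the remaining points $a$, of which there are at least $k/2$, both $(a,a^*)$ and $(ga,ga^*)$ are short.

Comparing the two counts gives $|S_{\ge k}(Q)|\le(2/k)\sqrt{18}\,N^2L^{3/2}=O(N^{7/2}k^{-5/2})$.
\end{proof}

\section{Rich Motions Barely Expand $P$}

A copy of $P$ contains only triangles from $T(P)$. So if we attach copies of $P$ to a set along large overlaps, every new point lies in many of these triangles. We show that \eqref{eq:energy} leaves room for few such points.

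\begin{proposition}\label{prop:growth}
For every $j\ge0$ we have $|S^jP|\le(2M)^{O_j(1)}n$.
\end{proposition}

\begin{proof}
The case $j=0$ is trivial. Put $Q=S^jP$ and $R=S^{j+1}P$, so that $Q\subseteq R$. Every $y\in R$ lies in a copy $ghP$ of $P$, with $g\in S^j$ and $h\in S$. This copy shares $r_P(h)\ge\eps n$ points with $gP\subseteq Q$. If $a\neq b$ are two of the shared points, then $a,b,y$ all lie in $ghP$, so $(a,b,y)$ is congruent to a triple of points of $P$.

Thus \eqref{eq:CS} applies to a set $\mathcal T$ of at least $(\eps n)^2|R|/2$ triples. Since $S_{\ge2}(Q)\subseteq S_{\ge2}(R)$, H\"older's inequality and \eqref{eq:energy} give
\[
\frac{(\eps n)^4|R|^2}{4}\le2Mn^2\,\big(C|Q|^4\big)^{2/3}\big(C|R|^4\big)^{1/3}.
\]
Rearranging,
\[
\frac{|R|}{n}\le\big(8CM\eps^{-4}\big)^{3/2}\left(\frac{|Q|}{n}\right)^4,
\]
and the proposition follows by induction on $j$.
\end{proof}

\section{Rich Motions Share a Centre or Generate Many Translations}

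Let $\tau_w$ denote translation by $w$, and put
\[
Y=\{w\in\C:\tau_w\in S^{14}\}.
\]
This set is finite, contains $0$, and satisfies $Y=-Y$.

\begin{proposition}\label{prop:dichotomy}
Either all the motions in $S$ fix a common point, or $|Y|\ge|S|/7$.
\end{proposition}

\begin{proof}
Let $W=\{w\in\C:\tau_w\in S^4\}$, which contains $0$.

Suppose first that $W=\{0\}$. The commutator of two elements of $S$ is a translation lying in $S^4$, so the elements of $S$ commute. If $S$ contains only the identity we are done. Otherwise take a non-identity $h\in S$. It is not a translation, so it has a unique fixed point $z$. For every $g\in S$ we have $h(gz)=g(hz)=gz$, and hence $gz=z$.

Suppose now that $|W|\ge2$, and let $U$ be the set of linear parts of elements of $S$. If $g,h\in S$ have the same linear part, then $gh^{-1}$ is a translation in $S^2\subseteq S^4$. So $|S|\le|U||W|$. For $w\in W$, let $w^*$ be a nearest other point of $W$. If $g\in S$ has linear part $u$, then
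\[
\tau_{w+u(w^*-w)}=\tau_w\,g\,\tau_{w^*}\,\tau_w^{-1}\,g^{-1}\in S^{14}.
\]
As $u$ ranges over $U$, this gives $|U|$ distinct points of $Y$ on the boundary of $D(w,w^*)$. By Lemma \ref{lem:discs}, $7|Y|\ge|U||W|\ge|S|$.
\end{proof}

\section{The Shape of $P$}

The two cases of Proposition \ref{prop:dichotomy} lead to the two conclusions of Theorem \ref{thm:cover}. We begin with the easier one.

\subsection{Rotational Case: Concentric Circles}

\begin{proposition}\label{prop:circles}
If all the motions in $S$ fix $z$, then $P\setminus\{z\}$ is covered by $O_M(1)$ circles centred at $z$.
\end{proposition}

\begin{proof}
Let $p\in P\setminus\{z\}$. The points $gp$ with $g\in S$ are distinct, and they lie on the circle through $p$ centred at $z$. So each circle centred at $z$ that meets $P$ contains at least $|S|$ points of $SP$. There are at most $|SP|/|S|$ such circles, and this is $O_M(1)$ by Propositions \ref{prop:many} and \ref{prop:growth}.
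\end{proof}

\subsection{Translational Case: Parallel Lines}

\begin{proposition}\label{prop:lines}
If $|Y|\ge|S|/7$, then $|P+P|=O_M(n)$ and $P$ is covered by $O_M(n^{1-\sigma})$ parallel lines. Here $\sigma\in(0,1/2]$ depends only on $M$, and $\sigma=\Omega(1/\log2M)$.
\end{proposition}

We deduce this from the following lemma, which we prove immediately afterwards.

\begin{lemma}\label{lem:lines}
Let $K\ge2$, and let $A,X\subset\C$ be finite non-empty sets with $A=-A$, $|X|\le K$ and $A+A\subseteq X+A$. Then $A$ is covered by $O_K(|A|^{1-\sigma})$ parallel lines, where $\sigma=1/(2\log_2K)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lines}]
By the definition of $Y$, we have $P+jY\subseteq S^{14j}P$ for every $j\geq1$. Put $A=Y+Y$ and $B=P\cup(A+A)$. Then
\[
|B+Y|\le|P+Y|+|5Y|\le2|S^{70}P|,\qquad |Y|\ge\frac{n}{112M},
\]
the second bound by Proposition \ref{prop:many}. Choose a maximal set $X\subseteq B$ for which the translates $x+Y$, $x\in X$, are pairwise disjoint. By Proposition \ref{prop:growth}, $|X|\le|B+Y|/|Y|\le K$ for some $K=(2M)^{O(1)}$ depending only on $M$, and we may take $K\ge2$. By maximality, $B\subseteq X+Y-Y=X+A$. In other words,
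\[
P\subseteq X+A\qquad\text{and}\qquad A+A\subseteq X+A.
\]
Also $|A|\le|S^{28}P|=O_M(n)$. By Lemma \ref{lem:lines}, $A$ is covered by $O_M(n^{1-\sigma})$ parallel lines, with $\sigma=1/(2\log_2K)$. Their translates by the elements of $X$ cover $P$. Finally, $P+P\subseteq3X+A$, so $|P+P|\le K^3|A|=O_M(n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
We may assume that $|A|\ge2$. Let $m\ge1$ be the integer with $K^{m-1}<|A|\le K^m$. Since $A+A\subseteq X+A$, there are maps $f:A\to A$ and $\xi:A\to X$ with
\[
f(a)=2a-\xi(a)\qquad\text{for all }a\in A.
\]
Write $f^j$ for the $j$th iterate of $f$. The sequence $\big(\xi(f^j(a))\big)_{0\le j<m-1}$ takes at most $K^{m-1}<|A|$ values, so it is the same for two distinct points $a,b\in A$. Put $v=a-b\neq0$. Induction on $j$ gives
\[
2^jv=f^j(a)-f^j(b)\in A+A\qquad(0\le j\le m-1).
\]
As $0\in A+A$ too, expanding $i$ in binary shows that $iv\in(2m)A$ for every integer $0\le i<2^m$. Using $A+A\subseteq X+A$ repeatedly, we obtain
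\[
A+\{iv:0\le i<2^m\}\subseteq(2m+1)A\subseteq(2m)X+A.
\]
An element of $(2m)X$ is determined by how often each element of $X$ is used in the sum. So the right-hand side has at most $(2m+1)^K|A|$ points. Every line parallel to $v$ that meets $A$ contains at least $2^m$ points of the left-hand side. The number of such lines is therefore at most
\[
(2m+1)^K\,2^{-m}|A|=O_K\big(2^{-m/2}|A|\big).
\]
Since $2^{m/2}=(K^m)^\sigma\ge|A|^\sigma$, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:cover}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $n<2/\eps$, then $n=O_M(1)$ and the second conclusion holds with any $z$. Otherwise Proposition \ref{prop:dichotomy} shows that Proposition \ref{prop:circles} or Proposition \ref{prop:lines} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=1$ is trivial, so let $n\ge2$ and apply Theorem \ref{thm:cover}.

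Suppose that $P$ is covered by at most $C_1n^{1-\sigma}$ parallel lines, where $C_1$ depends only on $M$. Those containing fewer than $n^\sigma/(2C_1)$ points of $P$ cover at most $n/2$ points in total. The remaining lines form the required family.

Otherwise $O_M(1)$ circles cover at least $n-1\ge n/2$ points of $P$, and one of them contains $\Omega_M(n)$ points.
\end{proof}

\end{document}
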